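\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xspace}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\ALG}{\ensuremath{\textnormal{\textsc{Alg}}}\xspace}
\newcommand{\lazy}{\ensuremath{\textnormal{\textsc{Lazy}}}\xspace}
\newcommand{\vote}{\ensuremath{\textnormal{\textsc{Vote}}}\xspace}
\newcommand{\token}{\ensuremath{\textnormal{\textsc{Token}}}\xspace}
\newcommand{\oldest}{\ensuremath{\textnormal{\textsc{Oldest}}}\xspace}
\newcommand{\onopt}{\ensuremath{\textnormal{\textsc{Opt}}^{\mathrm{inc}}}\xspace}
\newcommand{\offopt}{\ensuremath{\textnormal{\textsc{Opt}}^{\mathrm{off}}}\xspace}
\newcommand{\cron}{\ensuremath{\mathbb{CR}^{\mathrm{inc}}}}
\newcommand{\ds}{\textnormal{DS}\xspace}
\newcommand{\cds}{\textnormal{CDS}\xspace}
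\newcommand{\tds}{\textnormal{TDS}\xspace}
\newcommand{\eps}{\varepsilon}

\title{Online Dominating Set in Planar and Sparse Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study deterministic online algorithms for Dominating Set and its connected
and total variants, measured against an optimal incremental algorithm. Boyar,
Eidenbenz, Favrholdt, Kotrb\v{c}\'{\i}k, and Larsen proved a ratio of about
$n/4$ for general graphs and asked whether planar graphs admit a constant
ratio. We show that they do: for all three variants, the optimal ratio is
between $4$ and $11/2$. More generally, for each $\alpha\ge2$ we determine the
optimal ratio on graphs of arboricity at most $\alpha$ to within an additive
term of one. It is $(2+\sqrt2)\alpha+O(1)$.

For maximum degree $\Delta$, the same authors left a gap between $\Delta/2$
and $\Delta$. Neither value is the answer. Up to additive constants, we prove
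an upper bound of $0.672\Delta$, and lower bounds of $0.617\Delta$ for
Dominating Set and $0.653\Delta$ for the two variants. We also sharpen their
bounds in terms of $n$ to exact ones, and close the gap between $n/6$ and
$2n/9$ for total domination on always-connected graphs.
\end{abstract}

\section{Introduction}

A set $D$ of vertices of a graph $G$ is \emph{dominating} if each vertex
outside $D$ has a neighbor in $D$, and \emph{Dominating Set} (\ds) asks for a
smallest such set. In \emph{Connected} Dominating Set (\cds), the part of $D$
in each component of $G$ must also induce a connected graph. In \emph{Total}
Dominating Set (\tds), each non-isolated vertex must have a neighbor in $D$,
whether or not it belongs to $D$ itself.

We work in the online model of Boyar, Eidenbenz, Favrholdt,
Kotrb\v{c}\'{\i}k, and Larsen~\cite{BEFKL}. Vertices are revealed one by one,
together with their edges to earlier vertices. After each arrival, the
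algorithm may add any revealed vertices to its solution, and the solution must
then be feasible for the revealed graph. Nothing is ever removed. An algorithm
that obeys these rules, possibly knowing the whole input in advance, is
\emph{incremental}. We write \onopt for an optimal incremental algorithm and
\offopt for an optimal algorithm that only has to solve the final graph.

An online algorithm \ALG is \emph{$c$-competitive} if
$\ALG(G)\le c\cdot\onopt(G)+c_0$ for some constant $c_0$ and all inputs $G$,
and \emph{strictly} $c$-competitive if $c_0=0$ is possible. Its
\emph{competitive ratio}, $\cron(\ALG)$, is the infimum of all $c$ for which
it is $c$-competitive. All algorithms in this paper are deterministic. Our
upper bounds are strict. Our lower bounds allow the additive constant, except
for those stated in terms of the number of vertices,~$n$.

Boyar et al.\ gave an algorithm with strict ratio $(n+3)/4$ for \ds and \cds,
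and showed that the leading term is optimal even on bipartite graphs. They
singled out two questions about other graph classes. The first, which they
considered the most notable, is whether planar graphs admit a constant ratio.
The second is where between $\Delta/2$ and $\Delta$ the ratio lies for graphs
of maximum degree~$\Delta$.

Since then, Kobayashi~\cite{K17} has settled the deterministic ratio of \ds on
trees against \offopt, and Harutyunyan, Pankratov, and Racicot~\cite{HPR21}
have studied a model in which a vertex arrives with all its neighbors. The
work closest to ours is by Doron-Arad, Gal, and Naor~\cite{DGN26}. They
express incremental \ds and \cds as covering problems, and obtain ratios
against \onopt of $\Delta+1$ deterministically and $O(\log^2\Delta)$ with
randomization, also with vertex weights. These bounds are not constant on
planar graphs, and to our knowledge both questions have remained open.

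We answer the first question affirmatively and reduce the gap in the second
from a factor of two to less than $9\%$ for \ds and less than $3\%$ for \cds
and \tds. The constant ratio extends to all graphs of bounded
\emph{arboricity}, the least number of forests covering the edges, and for
these we find the optimal ratio up to an additive term of one.
Table~\ref{tab} lists the results. All lower bounds in its first five rows
hold on always-connected bipartite graphs, where \emph{always-connected} means
that the revealed graph is connected at all times.

\begin{table}[ht]
\centering\small
\begin{tabular}{|l|l||c|c|}
\hline
Graph class & Problem & Known from \cite{BEFKL} & This paper\\
\hline\hline
Planar & all three & $O(n)$ & $[4;\,11/2]$\\
Triangle-free planar & all three & $O(n)$ & $[4;\,9/2]$\\
Arboricity at most $\alpha$ & all three & $O(n)$ & $[\kappa;\,\kappa+1]$\\
\hline
Bounded-degree & \ds & $[\Delta/2;\,\Delta]$ & $[0.617\Delta;\,0.672\Delta]$\\
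Bounded-degree & \cds, \tds & $[\Delta/2;\,\Delta]$ & $[0.653\Delta;\,0.672\Delta]$\\
\hline
General & \ds & $[n/4;\,(n+3)/4]$ & $(n+2)/4$\\
General & \cds & $[n/4;\,(n+3)/4]$ & $(n+1)/4$\\
Always-connected & \tds & $[n/6;\,(2n+2)/9]$ & $(n+2)/6$\\
\hline
\end{tabular}
\caption{The optimal competitive ratio against \onopt. The integer
$\kappa=(2+\sqrt2)\alpha+O(1)$ is defined in~\eqref{eq:kappa} for
$\alpha\ge2$. Additive constants are omitted for bounded degree.\label{tab}}
\end{table}

Several ingredients come from earlier work. Our main algorithm lets
undominated vertices vote for their neighbors, an idea that Morgan, Solomon,
and Wein~\cite{MSW21} used for an offline $8\alpha$-approximation. Their
algorithm chooses which vertex votes next, whereas here the adversary does.
The covering formulation for \ds and \cds is that of~\cite{DGN26}, and our
lower bounds are built from the nested neighborhoods used in~\cite{BEFKL}.

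\section{Preliminaries}

The vertices arrive in the order $v_1,\dots,v_n$, and $G_i$ is the graph
induced by the first $i$ of them. A vertex is \emph{selected} when it is added
to the solution. We write $B(v)$ for the set of neighbors of $v$ that arrive
before $v$, and $z^+$ for $\max\{z,0\}$.

When $v=v_i$ arrives, it may be \emph{forced}, and it may create some sets of
vertices called \emph{demands}:
\begin{itemize}
\item For \ds, $v$ is forced if $B(v)=\emptyset$. Otherwise, it creates the
demand $B(v)\cup\{v\}$.
\item For \cds, $v$ creates the demand $B(v)\cap C$ for each component $C$ of
$G_{i-1}$ that meets $B(v)$. It is forced unless there is exactly one such
component.
\item For \tds, $v$ creates the demand $B(v)$ if this set is nonempty. It is
forced if some vertex of $B(v)$ is isolated in $G_{i-1}$.
\end{itemize}
For \ds and \cds, the next lemma is due to Doron-Arad et al.~\cite{DGN26}.

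\begin{lemma}\label{lem:cover}
Sets $D_1\subseteq\dots\subseteq D_n$ with $D_i\subseteq V(G_i)$ are feasible
for $G_1,\dots,G_n$, respectively, if and only if, for each $i$, the set $D_i$
meets all demands of $v_i$ and contains $v_i$ if it is forced.
\end{lemma}
\begin{proof}
Assume that $D_{i-1}$ is feasible for $G_{i-1}$. For \ds, only $v_i$ may still
need to be dominated. For \tds, only $v_i$ and its previously isolated
neighbors may, and the latter have no neighbor other than $v_i$. For \cds, the
case $B(v_i)=\emptyset$ is clear. Otherwise, note that $D_i\cap C$ is nonempty
and connected for each component $C$ of $G_{i-1}$, since it contains a
connected dominating set of $C$. If $v_i$ is adjacent to only one component,
feasibility is thus equivalent to $v_i$ having a neighbor in $D_i$. If it is
adjacent to several, feasibility is equivalent to $v_i$ being in $D_i$ and
having a neighbor in $D_i$ in each of them.
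\end{proof}

A vertex $v$ that is not forced has at most one demand, denoted $S(v)$. We
call such a vertex a \emph{request} if $S(v)$ exists and contains no selected
vertex when $v$ arrives. Apart from the weighted algorithm of
Proposition~\ref{prop:weighted}, our algorithms have the following form. When
a forced vertex arrives, they select it and one vertex from each of its unmet
demands. When a request $v$ arrives, they select one vertex of $S(v)$. They
select nothing else, so an algorithm is specified by its choice at requests.

In the upper bounds, $F$ is the set of forced vertices, $O$ is the set of the
remaining vertices selected by \onopt, and $r$ is the number of requests. With
$f=|F|$ and $k=|O|$,
\begin{equation}\label{eq:cost}
\onopt(G)=f+k \qquad\text{and}\qquad \ALG(G)\le 2f+r .
\end{equation}
The inequality is immediate for \ds and \tds. For \cds, a vertex with $c$
demands changes the number of components by $1-c$, so the forced vertices have
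at most $f-1$ demands in total. Since forced vertices are selected on arrival,
\emph{$S(v)$ meets $O$ for every request $v$}.

The lower bounds use always-connected inputs with $n\ge2$. Given an online
algorithm \ALG for any of the three problems, the adversary plays against the
following algorithm, \lazy, which simulates \ALG. It selects $v_1$. When a
later vertex $v$ arrives and \lazy has selected no vertex of $B(v)$, it selects
one vertex of $B(v)\cup\{v\}$ that is in the updated solution of \ALG, from
$B(v)$ if possible. By Lemma~\ref{lem:cover}, such a vertex exists, and for
\cds and \tds it is always in $B(v)$. Every vertex selected by \lazy is also
selected by \ALG.

A \emph{backbone} is a set containing $v_1$, $v_2$, and an earlier neighbor of
every vertex other than $v_1$. By Lemma~\ref{lem:cover}, its size bounds
$\onopt(G)$ from above for all three problems.

The \emph{elimination game} on a set $X$ of vertices not selected by \lazy
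repeats the following until $X$ is empty. Present a vertex adjacent to exactly
the current set $X$, and then remove one vertex from $X$, namely the one just
selected by \lazy if that vertex is in $X$. The game makes \lazy select as
many vertices as $X$ initially had. The vertex removed last, the
\emph{survivor}, is adjacent to all the presented vertices.

\section{The Cost of Being Online}

Our main algorithm, $\vote_T$, has an integer parameter $T\ge1$. Each vertex
starts with no votes, and a request $v$ is handled as follows.
\begin{enumerate}
\item If all vertices of $S(v)$ have fewer than $T$ votes, each of them
receives one vote. In this case, the request is \emph{counted}.
\item A vertex of $S(v)$ with the most votes is selected. For \ds, ties are
broken in favor of $v$.
\end{enumerate}

Let $\ell(x)\le T$ be the final number of votes of $x$. A vertex receives no
votes after it is selected. The \emph{level} of a request is $\ell(x)$ for the
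vertex $x$ selected at that request, so requests that are not counted have
level $T$. Let $R$ be the set of counted requests, let $q=|R|$, and let $q_j$
be the number of counted requests of level $j$. To treat the three problems
together, let $\eps=1$ for \ds and $\eps=0$ for \cds and \tds.

\begin{lemma}\label{lem:levels}
If $y_1\ge\dots\ge y_T\ge0$, then
\[
\sum_{j=1}^T y_jq_j\;\le\;\sum_{x\in O}\sum_{j=1}^{\ell(x)}y_j\;\le\;k\sum_{j=1}^Ty_j .
\]
\end{lemma}
\begin{proof}
Each counted request votes for some $x\in O$, and the request that gives $x$
its $j$th vote has level at least $j$.
\end{proof}

It remains to bound the number of requests that are not counted. Each of them
uses up a vertex with $T$ votes, and in a sparse graph there are few such
vertices.

\subsection{Planar graphs}

\begin{theorem}\label{thm:planar}
For \ds, \cds, and \tds, the following hold.
\begin{enumerate}[(i)]
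\item On planar graphs, $\cron(\vote_3)\le 11/2$.
\item On triangle-free planar graphs, $\cron(\vote_3)\le 9/2$.
\end{enumerate}
\end{theorem}
\begin{proof}
Fix a plane embedding of the final graph $G$; it is used only in the analysis.
As the algorithm runs, we build a subgraph $H$ of $G$, starting from the empty
graph.
\begin{itemize}
\item A vertex that is selected at the arrival of a forced vertex is added to
$H$ as an isolated vertex, unless it is already present.
\item When a counted request $v$ arrives, call a vertex of $B(v)$ \emph{old}
if it is in $H$ and \emph{new} otherwise. Add each new vertex together with a
\emph{parent edge} to one of its previously selected neighbors. Then add $v$
and its edges to $B(v)$.
\end{itemize}
Every vertex with a vote is in $H$, and hence so is every selected vertex. A
new vertex does have a selected neighbor, since it is unselected and the
previous solution was feasible. For \tds, this uses that $v$ is not forced.
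Note that no unselected vertex is isolated in $H$.

Let $M$ be the total number of edges added from counted requests to their old
neighbors, and let $M'$ be the number of these for which the old neighbor is
in $R$. We claim that
\begin{align}
M&\le 3q-\eps q_1+6f, \label{eq:three}\\
M-M'&\le 2q+4f. \label{eq:two}
\end{align}

We prove~\eqref{eq:three} with a potential function. A vertex of degree $d$ in
$H$ has $d$ \emph{corners}, the angles between cyclically consecutive edges,
and each corner lies in one face. A corner is \emph{live} if its vertex is
unselected. Let $n_\varphi$ be the number of live corners in the face
$\varphi$, and let
\[
\Psi=\sum_\varphi (n_\varphi-3)^+ .
\]
Neither selecting a vertex nor adding an isolated vertex increases $\Psi$.

Consider a counted request $v$ with $m$ old and $m'$ new neighbors, before the
selection is made. We add $m'+1$ vertices and $m+2m'$ edges. They form
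$m+m'\ge1$ paths from $v$ to the previous graph, all inside one face
$\varphi$. Suppose the number of components of $H$ drops by $j\ge0$. By
Euler's formula, $\varphi$ is replaced by $m+m'-j$ faces. Each of these borders
one of the added paths and therefore has a corner at $v$, say between the
edges $vx$ and $vx'$. It then also has corners at $x$ and $x'$. These two are
distinct even if $x=x'$, since $x$ now has degree at least two. Thus each of
the faces has at least three live corners. The number of live corners has grown
by $m+m'$ at $v$, by $m$ at the old vertices, and by $2m'$ at the new ones.
The faces replacing $\varphi$ therefore contribute
\[
n_\varphi+2m+3m'-3(m+m'-j)=n_\varphi-m+3j
\]
to $\Psi$, so $\Psi$ increases by at most $3-m+3j$.

For \ds, one unit is saved if $v$ has level~$1$. In this problem every
unselected vertex of $H$ has a vote, so $m=0$, and the algorithm selects $v$
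itself. After that, the $m'-j$ faces have $n_\varphi+2m'$ live corners in
total, and at least two each. Their total excess over two is $n_\varphi+2j$,
so they contribute at most $(n_\varphi+2j-1)^+$. Hence $\Psi$ increases by at
most $2+2j$.

Components of $H$ are created only by adding isolated vertices, so the values
of $j$ sum to at most $2f$. Since $\Psi$ starts at zero and is never negative,
\eqref{eq:three} follows.

For~\eqref{eq:two}, consider a triangle of $H$. Its last added vertex entered
with at least two edges and is thus a counted request $v$. The other two
vertices were unselected when $v$ arrived, so the edge between them is not a
parent edge. One of them is therefore in $R$. It follows that deleting the
$M'$ edges inside $R$ makes $H$ triangle-free. If $N$ vertices entered $H$ as
new vertices, the remaining graph has $2N+M-M'$ edges and at most $N+q+2f$
vertices. A triangle-free planar graph has at most twice as many edges as
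vertices, which gives~\eqref{eq:two}. If $G$ is triangle-free, no deletion is
needed, and we get $M\le 2q+4f$.

Now let $W$ be the sum of $\ell(x)-1$ over all vertices $x$ selected at
requests. Then
\[
2r=W+2q_1+q_2 .
\]
Each such $x$ is an old neighbor at least $\ell(x)-1$ times, so $W\le M$. For
\ds, \eqref{eq:three} and Lemma~\ref{lem:levels} give
\[
2r\le 4q_1+4q_2+3q_3+6f\le 11k+6f .
\]
For \cds and \tds, a request does not vote for itself. Hence a vertex $x\in R$
is an old neighbor $\ell(x)$ times, and $\ell(x)-1\le\frac23\ell(x)$. Thus
$W\le M-\frac13M'=\frac23M+\frac13(M-M')\le\frac83q+6f$, and
\[
2r\le \tfrac{14}3q_1+\tfrac{11}3q_2+\tfrac83q_3+6f\le 11k+6f .
\]
In both cases, \eqref{eq:cost} yields $\vote_3(G)\le\frac{11}2k+5f$,
proving~(i). If $G$ is triangle-free, then
$2r\le4q_1+3q_2+2q_3+4f\le 9k+4f$, so $\vote_3(G)\le\frac92k+4f$,
proving~(ii).
\end{proof}

\begin{proposition}\label{prop:planar}
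For any online algorithm \ALG for \ds, \cds, or \tds on always-connected
bipartite planar graphs, $\cron(\ALG)\ge4$.
\end{proposition}
\begin{proof}
Let $N$ be large. A \emph{bundle} consists of $N+3$ vertices arriving adjacent
only to $v_1$, called its \emph{members}, followed by a \emph{head} adjacent to
all the members. When a bundle is presented, \lazy selects exactly one vertex.

The adversary presents $v_1$ and one bundle, which is declared \emph{pending},
and then plays $N$ rounds. In each round, it presents a new bundle and plays
the elimination game on $X=\{x,y,y'\}$, where $x$ is an unselected member of
the pending bundle and $y,y'$ are unselected members of the new one. Of these
two bundles, the one not containing the survivor is pending in the next round.
The bundles are large enough that $x$ always exists.

\lazy selects four vertices per round. The survivors, $v_1$, $v_2$, and one
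member of the last pending bundle form a backbone of size at most $N+3$. The
graph is bipartite, with the members on one side.

To see that it is planar, note that the vertices added in a round attach to
the previous graph only at the adjacent vertices $v_1$ and $x$. Gluing two
planar graphs along an edge preserves planarity, so it suffices to draw the
graph induced by $v_1$, $x$, and the added vertices. Let $z_1,z_2,z_3$ be the
vertices presented in the game. Draw the $K_{2,3}$ with sides $\{v_1,z_1\}$ and
$X$. Any two vertices of $X$ lie on a common face with $v_1$. We can therefore
add $z_2$, which has two neighbors, and this property is preserved. The head
and the other members of the new bundle can then be drawn in a face containing
$y$, $y'$, and $v_1$. Finally, $z_3$ has degree one.
\end{proof}

\subsection{Graphs of bounded arboricity}

By the theorem of Nash-Williams~\cite{NW64}, a graph has arboricity at most
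$\alpha$ if and only if every nonempty vertex set $Y$ spans at most
$\alpha(|Y|-1)$ edges. For an integer $\alpha\ge2$, let $t$ be the largest
integer with $\binom t2\le\alpha(\alpha-1)$, and put
\begin{equation}\label{eq:kappa}
\kappa=2\alpha+t-2,\qquad p=\alpha(\alpha-1)-\binom t2,\qquad a=\alpha-1 .
\end{equation}
Then $t\ge2$, $0\le p\le t-1$, and $\kappa=(2+\sqrt2)\alpha+O(1)$.

\begin{theorem}\label{thm:arb}
For \ds, \cds, and \tds on graphs of arboricity at most $\alpha$, where
$\alpha\ge2$,
\[
\cron(\vote_{a+t})\le\kappa+\frac{p+\eps}{t}\le\kappa+1 .
\]
\end{theorem}
\begin{proof}
Let $T=a+t$. Let $K$ be the set of vertices selected at requests of level
greater than $a$, and let $Z=K\cup O$. Note that $Z$ is disjoint from $F$ and
contains no isolated vertex of $G$. We count edges spanned by $R\cup Z\cup F$.

Each vote for a vertex of $Z$ by another vertex corresponds to an edge whose
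later endpoint is in $R$. This gives at least $\sum_{x\in Z}\ell(x)-|Z\cap R|$
edges.

Next, let $x\in Z\setminus R$, and for \ds assume that $x\notin O$. If $x$ has
a demand, it has an earlier neighbor in $O\cup F$, and we take the edge to that
neighbor. Otherwise, the problem is \tds and $B(x)=\emptyset$, and we take the
edge to the first neighbor of $x$, which is in $F$. These edges are distinct
for distinct $x$, and their later endpoints are not in $R$. This gives at least
$|Z\setminus R|-\eps k$ further edges.

There are at most $\alpha(q+|Z\setminus R|+f)$ edges in total. Since $a\ge1$,
we obtain
\[
\sum_{x\in Z}(\ell(x)-a)\le\alpha q+\alpha f+\eps k .
\]
The vertices of $K$ contribute $t(r-q)+\sum_j(j-a)^+q_j$ to the left-hand
side, and all other terms belong to vertices of $O$. With
$y_j=\alpha+t-(j-a)^+$, it follows that
\[
tr\le\sum_{j=1}^Ty_jq_j+\sum_{x\in O}(a-\ell(x))^++\alpha f+\eps k .
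\]
The $y_j$ are nonincreasing and at least $1$, so
$(a-\ell(x))^+\le\sum_{j=\ell(x)+1}^Ty_j$. By the first inequality of
Lemma~\ref{lem:levels}, the two sums together are at most
$k\sum_{j=1}^Ty_j$. Moreover,
\[
\sum_{j=1}^Ty_j=(\alpha+t)(a+t)-\binom{t+1}2=t\kappa+p .
\]
By~\eqref{eq:cost}, the algorithm selects at most
$(\kappa+(p+\eps)/t)k+(2+\alpha/t)f$ vertices, and $2+\alpha/t\le\kappa$.
\end{proof}

\begin{proposition}\label{prop:arb}
For any online algorithm \ALG for \ds, \cds, or \tds on always-connected
bipartite graphs of arboricity at most $\alpha$, where $\alpha\ge2$, we have
$\cron(\ALG)\ge\kappa$.
\end{proposition}
\begin{proof}
After $v_1$, the adversary plays $N$ rounds. In each, it presents $\kappa$
\emph{members} adjacent only to $v_1$ and plays the elimination game on them.
\lazy selects more than $\kappa N$ vertices, while $v_1$, $v_2$, and the
survivors form a backbone. The graph is bipartite, and it remains to bound its
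arboricity.

Let $P$ be a set of members and $Q$ a set of vertices presented in the games.
We claim that the number of edges between them satisfies
\begin{equation}\label{eq:PQ}
e(P,Q)\le a|P|+\alpha|Q| .
\end{equation}
It suffices to prove this within one round. Let $s=|Q|$. The $i$th member to
be removed has at most $\min\{i,s\}$ neighbors in $Q$, so
$e(P,Q)\le a|P|+\sum_{i=1}^\kappa(\min\{i,s\}-a)^+$. The sum is zero if
$s\le a$. If $s=a+j$ with $j\ge1$, it equals
\[
\binom{j+1}2+(\kappa-s)j=\alpha j+\frac{j(2t-1-j)}2
\le\alpha j+\binom t2\le\alpha s .
\]

Now let $Y$ be a nonempty vertex set, and write $Y\setminus\{v_1\}=P\cup Q$ as
above. If $v_1\in Y$, then $Y$ spans $|P|+e(P,Q)\le\alpha(|Y|-1)$ edges. If
$v_1\notin Y$, the same bound follows from~\eqref{eq:PQ} when $|P|\ge\alpha$,
and from $e(P,Q)\le|P||Q|$ when $|P|<\alpha$.
\end{proof}

\begin{corollary}
For $\alpha\ge2$, the optimal competitive ratio for each of \ds, \cds, and
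\tds on graphs of arboricity at most $\alpha$ is between $\kappa$ and
$\kappa+1$. For \cds and \tds, it is exactly $\kappa$ whenever $p=0$.
\end{corollary}

The condition $p=0$ is the Pell equation $(2t-1)^2-2(2\alpha-1)^2=-1$, which
has infinitely many solutions. For example, the ratio for \cds and \tds is
exactly $8$ for $\alpha=3$ and exactly $49$ for $\alpha=15$.

A ratio linear in $\alpha$ is also possible when each vertex $x$ has a weight
$w(x)>0$ and the total weight is to be minimized. The deterministic bound
of~\cite{DGN26} for weighted \ds and \cds is $\Delta+1$. We charge along an
orientation of small out-degree, as is done offline in~\cite{BU17,DGI22}.

\begin{proposition}\label{prop:weighted}
For weighted \ds, \cds, and \tds on graphs of arboricity at most $\alpha$,
there is a strictly $(4\alpha+4)$-competitive online algorithm.
\end{proposition}
\begin{proof}
Select forced vertices on arrival, and handle each unmet demand $S$ as
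follows. If some $x\in S$ has at least $(2\alpha+1)w(x)$ votes, select it.
Otherwise, select a vertex of least weight $y(S)$ in $S$, and give $y(S)$
votes to each vertex of $S$. Let $K$ be the set of vertices selected by the
first rule, and let $Y$ be the total weight selected by the second.

No vertex $x$ gets more than $(2\alpha+2)w(x)$ votes, and every unmet demand
meets $O$. Hence $Y\le(2\alpha+2)w(O)$. Orient $G$ with out-degrees at most
$\alpha$. Each edge carries votes at most once, and a vertex $x$ receives at
most $w(x)$ votes at a time. Thus $x$ gets at most $(\alpha+1)w(x)$ votes from
itself and along its outgoing edges. All other votes travel along an edge
oriented away from the vertex creating the demand, and they amount to at most
$\alpha Y$. Therefore $(2\alpha+1)w(K)\le(\alpha+1)w(K)+\alpha Y$, that is,
$w(K)\le Y$. The total weight selected is at most $w(F)+2Y$.
\end{proof}

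\subsection{Bounded-degree and general graphs}

When the degree is at most $\Delta$, a vertex that arrives with many edges has
little room for later neighbors. The algorithm \token, which knows $\Delta$,
takes this into account. Let $\tau=(2-\sqrt2)\Delta$, and call $v$
\emph{light} if $|B(v)|\le\tau$. On arrival, a light vertex receives $\tau$
tokens and passes one to each vertex of $B(v)$. Other vertices receive no
tokens on arrival. Token counts need not be integers. If $v$ is a request,
\token then selects a vertex of $S(v)$ with the most tokens.

\begin{theorem}\label{thm:degree}
For \ds, \cds, and \tds on graphs of maximum degree at most $\Delta$,
\[
\cron(\token)\le\left(\tfrac72-2\sqrt2\right)\Delta+3<0.672\Delta+3 .
\]
\end{theorem}
\begin{proof}
For a request $v$, let $\pi(v)$ be the number of tokens on the vertex selected
at $v$, at the time of selection. Let $n'$ be the number of light vertices that
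are not isolated in $G$. A vertex loses no tokens after its arrival, so
$\sum_v\pi(v)\le\tau n'$, and
\[
\Delta r\le\tau n'+\sum_{\text{requests }v}(\Delta-\pi(v))^+ .
\]
We charge the right-hand side to $F\cup O$. Every request is in $O$ or is a
later neighbor of a vertex in $O$. By Lemma~\ref{lem:cover}, the same holds for
every non-isolated vertex that is neither forced nor adjacent to a forced
vertex. It is therefore enough to charge $(\Delta+1)\tau$ to each forced
vertex, and to charge each $x\in O$ with the terms of $x$ and of its later
neighbors.

Fix $x\in O$. Its own terms sum to at most $\Delta+\tau$. It has at most
$c=\Delta-|B(x)|$ later neighbors. Let $z=\Delta-(\tau-|B(x)|)^+$, so that $x$
starts with $\Delta-z$ tokens. Then $z\ge\Delta-\tau$ and
$c+z\le2\Delta-\tau=\sqrt2\Delta$. If a later neighbor $v$ is a request, then
$x\in S(v)$, so $\pi(v)$ is at least the current number of tokens on $x$.
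Hence a later neighbor that is not light contributes at most $z$, and the $j$th
light one contributes at most
\[
\tau+(z-j)^+\le\max\{\tau,z\}+(\min\{\tau,z\}-j)^+ .
\]
Together, the later neighbors contribute at most
$c\max\{\tau,z\}+\frac12\min\{\tau,z\}^2$. If $z\ge\tau$, this is at most
$(\Delta^2+\tau^2)/2$, because $cz\le\Delta^2/2$. If $z<\tau$, it is at most
$(\sqrt2\Delta-z)\tau+z^2/2$. This expression decreases in $z$ for $z<\tau$,
and at $z=\Delta-\tau$ it also equals $(\Delta^2+\tau^2)/2$.

Since $(\Delta^2+\tau^2)/(2\Delta)=(\frac72-2\sqrt2)\Delta\ge\tau$, the theorem
follows from
\[
\token(G)\le2f+r\le(\tau+3)f+\left(\left(\tfrac72-2\sqrt2\right)\Delta+2\right)k .
\qedhere
\]
\end{proof}

For the lower bound, the adversary reuses the vertices presented in one game
as the candidates of later games.

\begin{theorem}\label{thm:degreelower}
On always-connected bipartite graphs of maximum degree at most $\Delta$, the
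following hold for any online algorithm \ALG.
\begin{enumerate}[(i)]
\item For \cds and \tds,
$\cron(\ALG)\ge\left(1-\frac{\ln2}2\right)\Delta-O(1)\ge0.653\Delta-O(1)$.
\item For \ds,
$\cron(\ALG)\ge\frac{3-2\ln2}{4-2\ln2}\,\Delta-O(1)\ge0.617\Delta-O(1)$.
\end{enumerate}
\end{theorem}
\begin{proof}
We may assume $\Delta\ge3$. Let $\lambda=1-\ln2<1/3$. For a positive integer
$h$, let $\delta=0$ in case~(i) and $\delta=\lfloor2h\lambda\rfloor$ in
case~(ii), and put $C=2h+\delta$. Take the largest $h$ with $C+1\le\Delta$. We
prove a lower bound of
\[
g=C/2+h\lambda-1 .
\]
This gives both claims, since $C=\Delta-O(1)$, with $h=\Delta/2-O(1)$ in
case~(i) and $h=\Delta/(2+2\lambda)-O(1)$ in case~(ii).

The adversary keeps a \emph{seed}, a \emph{reserve}, and a \emph{pool}. They
are disjoint, and none of their vertices has a later neighbor yet. The seed is
one vertex of degree~$1$. The reserve consists of unselected vertices of
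degree~$1$, and the pool of unselected vertices of degrees $1,\dots,h$.
Initially, the graph is the edge $v_1v_2$, the seed is $v_2$, and the two sets
are empty. We also maintain a proper $2$-coloring of the graph.

Let $m_b=2h+1-b$ for $1\le b\le h$. A reserve vertex has \emph{value} $2/3$,
and a pool vertex of degree $b$ has value $1-h/m_b$, which is $1/2$ for $b=1$.
Since $\sum_b1/m_b\le\ln2$, a collection of one pool vertex of each degree has
total value at least $h\lambda$.

Let $X$ be a set of vertices of the same degree $b$ and the same color, all
from the pool or all from the reserve, with $h\le|X|\le c$, where $c=C+1-b$. To
\emph{play on $X$}, the adversary removes $X$ from the pool or reserve and
presents $c$ vertices. Each is adjacent to the currently unselected vertices of
$X$ or, if there are none, only to the vertex of $X$ selected last. All degrees
stay at most $C+1$, and some vertex of $X$ is adjacent to all $c$ vertices.
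There are two outcomes.
\begin{enumerate}[(a)]
\item Some vertex of $X$ remains unselected. Then \lazy has selected $c$
vertices. This is possible only for \ds.
\item All of $X$ is selected after $s$ arrivals, where $|X|\le s\le c$. Then
\lazy has selected $s$ vertices. The arrivals at which it selected a vertex of
$X$ are unselected and have degrees $|X|,\dots,2,1$. Those of degrees
$1,\dots,h$ join the pool. The last $c-s$ arrivals are unselected and have
degree~$1$. They join the set from which $X$ was taken.
\end{enumerate}

In each round, the adversary applies the first applicable rule below. The
\emph{gain} of a round is the number of vertices selected by \lazy plus the
change in total value. We show that it is always at least $g$.

\emph{Rule 1.} If the pool has $m_b$ vertices of degree $b$ and the same color
for some $b$, play on them. Here $c=m_b+\delta$, and $X$ has value $m_b-h$. In
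outcome~(a), the gain is $h+\delta=C/2+\delta/2\ge g$, since the problem is
\ds. In outcome~(b), it is at least
\[
s+\tfrac12(c-s)+h\lambda-(m_b-h)\ge h+\delta/2+h\lambda\ge g .
\]

\emph{Rule 2.} If the reserve has $m=\lceil C/2\rceil$ vertices of the same
color, play on them. Here $c=C$. In outcome~(a), the gain is
$C-\frac23m\ge\frac23C-1$, which is at least $g$ because $C/6\ge h\lambda$. In
outcome~(b), it is at least
\[
s+\tfrac23(C-s)+h\lambda-\tfrac23m\ge\tfrac23C-\tfrac13m+h\lambda\ge g .
\]

\emph{Rule 3.} Present $C$ vertices adjacent only to the seed. The last one
becomes the new seed, and the other unselected ones join the reserve. The gain
is at least $\frac23(C-1)\ge g$.

The total value stays bounded by a function of $\Delta$. For the reserve,
Rule~2 does not increase its size, and Rule~3 is used only when it has fewer
than $2m$ vertices. For the pool, let $Q$ be the sum of $1/m_b$ over its
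vertices, where $b$ is the degree. Rule~1 subtracts $1$ from $Q$ and adds at
most $\ln2+\delta/(2h)\le1$. Rule~2 adds at most $\ln2$ and is used only when
$Q<2h$. Hence $Q\le2h+1$ throughout.

After $N$ rounds, \lazy has therefore selected at least $gN-O_\Delta(1)$
vertices. The vertices presented in any one round have a common earlier
neighbor, so there is a backbone of size at most $N+2$.
\end{proof}

We finally consider bounds in terms of $n$. Let \oldest be the algorithm that,
at a request $v$, selects the vertex of $S(v)$ that arrived first.

\begin{theorem}\label{thm:n}
For $n\ge7$, \oldest is strictly $c$-competitive with
\begin{enumerate}[(i)]
\item $c=(n+2)/4$ for \ds,
\item $c=(n+1)/4$ for \cds, and
\item $c=(n+2)/6$ for \tds on always-connected graphs.
\end{enumerate}
No online algorithm has a smaller strict ratio for even $n$ in~(i) and~(iii),
or for odd $n$ in~(ii).
\end{theorem}
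\begin{proof}
The number of unselected vertices decreases from one step to the next only
when a forced vertex arrives, and then by the number of earlier vertices
selected. It is therefore at most $n-f-r$ after every step. Let $x\in O$. At
each later request $v$ with $x\in S(v)$, \oldest selects a vertex that was
present and unselected just after $x$ was handled. Hence there are at most
$n-f-r$ such requests. For \ds and \cds, $f\ge1$.

For \ds, $x$ may also be a request itself. Thus $r\le k(n-r)$, that is,
$r\le kn/(k+1)$. The ratio is $(f+r)/(f+k)$. It equals $1$ if $k=0$, and is
otherwise at most
\[
\max\left\{1,\frac{1+r}{1+k}\right\}
\le\max\left\{1,\frac1{k+1}+\frac{kn}{(k+1)^2}\right\}\le\frac{n+2}4 .
\]

For \cds, $r\le k(n-1)/(k+1)$, and the algorithm selects at most $2f-1+r$
vertices. The ratio is at most
\[
\frac{2(f-1)+(1+r)}{(f-1)+(1+k)}
\le\max\left\{2,\frac{kn+1}{(k+1)^2}\right\}\le\frac{n+1}4 .
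\]

For \tds on always-connected graphs, $F=\{v_2\}$ and $v_1\in O$, and \oldest
selects both vertices in the second step. From then on, at most $n-2-r$
vertices are unselected after any step. With $k'=k-1$, we get
$r\le k'(n-2-r)$, and the ratio is
\[
\frac{2+r}{2+k'}\le\frac{k'n+2}{(k'+1)(k'+2)}\le\frac{n+2}6 .
\]

The lower bounds are small variations of those in~\cite{BEFKL}. For \cds,
present $v_1$ and $m$ vertices adjacent only to it, and play the elimination
game on these. Then $n=2m+1$ and \ALG selects at least $m+1$ vertices, while
$v_1$ and the survivor suffice. For \tds, first present an additional neighbor
$v_2$ of $v_1$. It is forced, so $n=2m+2$ and the ratio is at least $(m+2)/3$.
For \ds, present $v_1$, then $m$ vertices adjacent only to it, and then a vertex
adjacent to these $m$. \lazy selects one of the last $m+1$ vertices, and the
game is played on the other $m$. Then $n=2m+2$ and \ALG selects at least $m+2$
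vertices, while $v_1$ and the survivor again suffice.
\end{proof}

\section{Conclusion and Open Problems}

On planar graphs, \onopt can be worse than \offopt by a factor linear in
$n$~\cite{BEFKL}. By Theorem~\ref{thm:planar}, not knowing the future costs at
most a further factor of $11/2$. Up to a constant factor, the poor performance
of online algorithms on planar graphs is thus explained by their being
incremental. Theorem~\ref{thm:arb} shows that sparsity alone keeps the further
factor constant, and Proposition~\ref{prop:arb} shows that its bound cannot be
lowered by more than one.

We have not determined the exact ratio for planar graphs. It lies between $4$
and $11/2$, and between $4$ and $9/2$ in the bipartite case. For bounded
degree, the leading constant also remains open. We suspect that
$1-\frac12\ln2$ is correct for \cds and \tds, but have no matching algorithm.
Our lower bound for \ds is weaker because an algorithm for \ds can select the
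arriving vertex, which prevents the adversary from reusing it. It would be
interesting to know whether this really separates \ds from its two variants.

\begin{thebibliography}{9}

\bibitem{BU17}
N.~Bansal and S.~W. Umboh.
Tight approximation bounds for dominating set on graphs of bounded arboricity.
\emph{Information Processing Letters} 122, 2017.

\bibitem{BEFKL}
J.~Boyar, S.~J. Eidenbenz, L.~M. Favrholdt, M.~Kotrb\v{c}\'{\i}k, and
K.~S. Larsen.
Online dominating set.
\emph{Algorithmica} 81, 2019. Preliminary version in SWAT 2016.
arXiv:1604.05172.

\bibitem{DGN26}
I.~Doron-Arad, J.~Gal, and J.~Naor.
Incremental dominating set.
In \emph{APPROX/RANDOM}, 2026. arXiv:2606.27469.

\bibitem{DGI22}
M.~Dory, M.~Ghaffari, and S.~Ilchi.
Near-optimal distributed dominating set in bounded arboricity graphs.
arXiv:2206.05174, 2022.

\bibitem{HPR21}
H.~Harutyunyan, D.~Pankratov, and J.~Racicot.
Online domination: The value of getting to know all your neighbors.
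arXiv:2105.00299, 2021.

\bibitem{K17}
K.~M. Kobayashi.
Improved bounds for online dominating sets of trees.
In \emph{ISAAC}, 2017. arXiv:1710.11414.

\bibitem{MSW21}
A.~Morgan, S.~Solomon, and N.~Wein.
Algorithms for the minimum dominating set problem in bounded arboricity
graphs: Simpler, faster, and combinatorial.
arXiv:2102.10077, 2021.

\bibitem{NW64}
C.~St.~J.~A. Nash-Williams.
Decomposition of finite graphs into forests.
\emph{Journal of the London Mathematical Society} 39, 1964.

\end{thebibliography}

\end{document}
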